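\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\cp}{\mathbb C\mathrm P}
\newcommand{\e}{\mathrm{haut}}
\newcommand{\dt}{\mathbf t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Homotopy automorphisms of homology $\mathbb C\mathrm P^3$]{A short computation of the homotopy automorphism group of simply connected homology $\mathbb C\mathrm P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreck, Su and Zhu described the group of self-equivalences of a simply connected homology $\cp^3$ by means of its mapping class group and surgery theory. We compute this group directly, from a torus action on the $4$-skeleton. This gives a short proof of their theorem for spin manifolds, including the geometric generators. For non-spin manifolds their answer contains a superfluous factor $\z/4$, and the same argument proves the corrected statement.
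\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a simply connected homology $\cp^3$, that is, a closed smooth simply connected $6$-manifold with the integral homology of $\cp^3$. We study the group $\e(M)$ of homotopy classes of self-equivalences of $M$.

Choose generators $x\in H^2(M)$ and $y\in H^4(M)$ with $x^2=dy$ and $d\ge0$. Put $w=0$ if $M$ is spin and $w=1$ otherwise; in the second case $d$ is even. In the spin case $p_1(M)=4(d+6l)y$ for an integer $l$. From the classification of Wall \cite{Wall} and Jupp \cite{Jupp} we use only that every pair $(d,l)$ occurs and that $M$ has an orientation-reversing diffeomorphism.

Sawashita \cite{Sawa} determined $\e(S^2\times S^4)$. Yamaguchi \cite{Yama} applied the exact sequence of Barcus and Barratt \cite{BB} to the $S^2$-bundles $X_d$ over $S^4$. He found $\pi_6(X_d)$, but not the kernel of $\pi_6(X_d)\to\e(X_d)$. Kreck, Su and Zhu \cite{KSZ} avoid this kernel by studying the forgetful homomorphism $\psi\colon\pi_0\mathrm{Diff}(M)\to\e(M)$. They rely on the computation of the Torelli group by modified surgery in \cite{KS} (recently generalized in \cite{HL}), on the surgery exact sequence, and on Cerf's theorem.

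We use none of these three inputs, and compute the kernel directly. It is the image of a group of loops of maps from the $4$-skeleton to $M$. The two generators of this group that are hard to evaluate are given by circle actions on the $4$-skeleton. The attaching map of the top cell is, up to a class from $S^2$, a sum of equivariant maps. So the kernel can be read off from the weights of these actions.

We first describe the generators. For $\alpha\in\pi_6(M)$ let $f_\alpha$ be the composite of the pinch map $M\to M\vee S^6$ with $\id\vee\alpha$. Let $\iota$ generate $\pi_2(M)$, let $\eta$ denote the Hopf map and its suspensions, let $\omega$ generate $\pi_6(S^3)\cong\z/12$, and put $\xi=\iota\eta\omega$. For even $d$, let $\zeta\in\pi_6(M)$ be any element of order $2$ outside $\langle\xi\rangle$; we shall see that one exists. The map called $f_\eta$ in \cite{KSZ} is such an $f_\zeta$.

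Regard $S^3$ as the unit quaternions. Let $\rho\colon D^3\to S^3$ be smooth, equal to $1$ near the boundary, and of degree $\pm1$. An embedding $S^3\times D^3\subset M$ whose core represents $\pm\iota\eta$ determines the \emph{Dehn twists}
\[
\dt_\epsilon(v,z)=(\rho(z)v\rho(z)^{-1},z),\qquad \dt_\rho(v,z)=(\rho(z)v,z),
\]
extended by the identity. Finally, with $(a,b)$ the greatest common divisor, put
\[
n=\begin{cases}
(3,d)&\text{if $d$ is odd,}\\
(12,d/2)&\text{if $M$ is spin and $d$, $l$ are even,}\\
(6,d/2)&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{prop:gen}
The class $f_\xi$ has order $n$, and $\dt_\epsilon\simeq f_\xi^{\pm1}$. For even $d$, the class $f_\zeta$ has order $2$ and contains no diffeomorphism.
\end{prop}

\begin{thm}[{cf.\ \cite[Theorem 1.3]{KSZ}}]\label{thm:spin}
Suppose that $M$ is spin and $d\neq0$.

For odd $d$ we have $\e(M)\cong\z/(3,d)\rtimes\z/2$. The factors are generated by $f_\xi$ and by an orientation-reversing diffeomorphism, which acts by $-1$.

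For even $d$ there is an exact sequence
\[
1\to G\rtimes\z/2\to\e(M)\to\z/2\to1,\qquad G\cong\z/2\times\z/n,
\]
which is split by $f_\zeta$. The factors of $G$ are generated by $\dt_\rho$, for a suitable embedding of $S^3\times D^3$, and by $f_\xi$. The complement $\z/2$ of $G$ is generated by an orientation-reversing smooth conjugation, which acts on $G$ by $-1$. Moreover $G\rtimes\z/2=\im\psi$.
\end{thm}

\begin{thm}[{correcting \cite[Theorem 1.6]{KSZ}}]\label{thm:nonspin}
Suppose that $M$ is not spin.

For $d\ne0$ the group $H=\im\psi$ fits into exact sequences
\[
1\to H\to\e(M)\to\z/2\to1,\qquad 1\to G\to H\to\z/2\to1,
\]
where $G=\langle f_\xi\rangle\cong\z/(6,d/2)$ and $H/G$ acts on $G$ by $-1$.

For $d=0$ there is an exact sequence
\[
1\to\z/6\rtimes(\z/2\times\z/2)\to\e(M)\to\z/2\to1,
\]
where $(1,0)$ and $(0,1)$ act by $-1$. In both cases $f_\zeta$ splits $\e(M)\to\z/2$.
\end{thm}

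\begin{rem}
The splitting by $f_\zeta$ is obtained in \cite{KSZ} only for spin manifolds with $l$ even. Our statements also differ from the printed ones in three respects.

(1) In the non-spin case \cite{KSZ} has $\z/4\times\z/(6,d/2)$ in place of $\z/(6,d/2)$. This is false, as one can check independently of our proof. The complex quadric $Q=SO(5)/(SO(2)\times SO(3))$ is non-spin with $d=2$, so $\e(Q)$ would have order $16$. Now $\pi_6SO(5)=0$, $\pi_5SO(3)\cong\pi_4SO(5)\cong\z/2$, and $\pi_3SO(3)$ injects into $\pi_3SO(5)$. Hence $\pi_4(Q)$ and $\pi_6(Q)$ have order at most $2$. At most four classes of self-maps therefore induce the identity on $\pi_2$, and $|\e(Q)|\le8$.

(2) The condition $d\not\equiv0\pmod 8$ in \cite[Theorem 1.3]{KSZ} is a misprint for $d\equiv0\pmod8$. Our $n$ agrees with \cite[Proposition 2.2]{KSZ}.

(3) The word ``suitable'' in Theorem \ref{thm:spin} is necessary. Changing the framing of the $3$-sphere can multiply $\dt_\rho$ by any power of $f_\xi$ (Lemma \ref{lem:rho}).
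\end{rem}

In \S\ref{sec:pinch} we determine the group formed by the $f_\alpha$. In \S\ref{sec:forget} we find the remaining self-equivalences that act trivially on homology, and decide which ones come from diffeomorphisms. The results above are deduced in \S\ref{sec:main}.

\section{The group of pinch maps}\label{sec:pinch}

If $f\colon X\cup e^m\to Z$ is a map and $\alpha\in\pi_m(Z)$, we write $f+\alpha$ for $f$ altered by $\alpha$ on the cell. Thus $f_\alpha=\id+\alpha$. All our targets are simply connected, so free and based homotopy classes agree. Put $\theta=\iota\eta^3\in\pi_5(M)$.

We use the following classical facts \cite{James,Toda,Wh2}. For $\omega$ one may take the class of the commutator map $S^3\wedge S^3\to S^3$. The homomorphism $J\colon\pi_3SO(3)\to\pi_6(S^3)$ is onto, and $\eta^3=6\omega$. Hence
\[
\theta\eta=6\xi .
\]
Also $(-\iota)\circ\eta=\iota\eta$. Finally $[\iota,\iota\eta\alpha]=0$ for every $\alpha\in\pi_*(S^3)$, because the action $S^3\times S^2\to S^2$ extends $\eta\vee\id$.

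\subsection{The homotopy groups of $M$}

Let $\Sigma\subset M$ be an embedded sphere representing $\iota$, and let $N$ be a closed tubular neighbourhood. The normal bundle is the restriction to $\cp^1$ of $\lambda^{w}\oplus\mathbb C$, where $\lambda$ is the Hopf line bundle over $\cp^\infty$. Let $Y\to\cp^\infty$ be the fibrewise one-point compactification of $\lambda^w\oplus\mathbb C$. Then $\pi_k(Y)=\pi_k(S^4)$ for $k\ge3$.

Represent $x$ by a map $M\to\cp^\infty$ extending the projection $N\to\Sigma=\cp^1$. The fibrewise Pontrjagin--Thom construction lifts it to a map
\[
p\colon M\to Y,
\]
which sends the complement of $N$ to the section at infinity. The next lemma extends Yamaguchi's computation \cite{Yama} for $X_d$ to all $M$.

\begin{lem}\label{lem:groups}
For odd $d$ we have $\pi_4(M)=\pi_5(M)=0$ and $\pi_6(M)=\langle\xi\rangle\cong\z/(3,d)$.

For even $d$, the homomorphism $p_*\colon\pi_k(M)\to\pi_k(S^4)$ is onto for $k=5,6$. Its kernels for $k=4,5,6$ are generated by $\iota\eta^2$, $\theta$, $\xi$, of orders $2$, $2$, $(12,d/2)$.
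\end{lem}

\begin{proof}
We have $H^*(Y)=\z[x,u]/(u^2)$, where $u$ is the Thom class, with sign chosen so that $p^*u=y$. Over any field, $H^*(M)$ is thus the quotient of $H^*(Y)$ by the non-zero-divisor $x^2-du$. By the Eilenberg--Moore spectral sequence, the homotopy fibre of $p$ has the cohomology of $S^3$ over any field. It is simply connected and of finite type, so it is a homotopy $3$-sphere. By the Gysin sequence the Euler class is $\pm(x^2-du)$.

The fibre inclusion and $\iota\eta$ both generate $\pi_3(M)$. Each therefore factors through the other, and they have the same image on all homotopy groups. It remains to compute the boundary map $\partial\colon\pi_{k+1}(S^4)\to\pi_k(S^3)$ of an $S^3$-fibration over $S^4$ with Euler number $\pm d$.

Since $J$ is onto, $\pi_3SO(4)$ maps onto $\pi_3(\Map(S^3,S^3),\id)\cong\z\oplus\pi_6(S^3)$. So the fibration is equivalent to the bundle with clutching function $(v,v')\mapsto v^jv'v^{-j'}$, for some $j-j'=\pm d$. Then $\partial=\partial_j-\partial_{j'}$, where $\partial_j$ is the boundary map of the principal $S^3$-bundle with clutching function $v^j$. For $j=1$ this is a Hopf bundle $\nu\colon S^7\to S^4$. In general $\partial_j\alpha=\partial_1((j\iota_4)\circ\alpha)$, where $\iota_4$ is the identity of $S^4$.

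It follows that $\partial(E\alpha)=\pm d\alpha$ on suspensions. For $k\le6$ the only further generator of $\pi_{k+1}(S^4)$ is $\nu$. We have
\[
(j\iota_4)\circ\nu=j\nu\pm\tbinom j2[\iota_4,\iota_4],\qquad \partial_1\nu=0,\qquad\partial_1[\iota_4,\iota_4]=\pm\omega,
\]
the last because $\partial_1$ takes Whitehead products to Samelson products. Hence
\[
\partial\nu=\pm\Bigl(\tbinom j2-\tbinom{j'}2\Bigr)\omega\equiv\pm\tbinom d2\omega\pmod{d\omega}.
\]
So $\xi$ has order $\gcd\bigl(12,d,\binom d2\bigr)$, and the homotopy sequence gives the lemma.
\end{proof}

\subsection{The attaching map}

Let $D^4\subset\mathbb C^2$ be the unit ball, and put
\[
P=\cp^1\cup_aD^4,\qquad a(z_1,z_2)=[z_1^d:z_2].
\]
Let $\chi\colon D^4\to P$ be the characteristic map. The Hopf invariant of $a$ is $\pm d$.

The closure of $M\setminus N$ is simply connected and has the homology of $S^2$, so it is homotopy equivalent to $S^2$. We recover $M$ from it by attaching a fibre of $N$ and a $6$-cell. Thus
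\[
M\simeq P\cup_\beta e^6,
\]
\emph{with the $4$-cell corresponding to a fibre of $N$}. Let $i\colon P\to M$ be the inclusion. We use the same name for a class in $\pi_*(P)$ and for its image in $\pi_*(M)$.

The pinch map $P\to P\vee S^4$ sends $\alpha\in\pi_5(P)$ to a class of the form
\begin{equation}\label{eq:pinch}
\alpha+h(\alpha)[\iota,\iota_4]+\kappa(\alpha)\iota_4\eta,\qquad h(\alpha)\in\z,\quad\kappa(\alpha)\in\z/2 .
\end{equation}
In the mapping cone of $\alpha$, the classes $xy$ and $Sq^2y$ evaluate to $\pm h(\alpha)$ and $\kappa(\alpha)$. So Poincar\'e duality and the Wu formula give
\[
h(\beta)=\pm1,\qquad\kappa(\beta)=w .
\]
Geometrically, let $\alpha$ be transverse to $\chi(0)$, with preimage $K$. Then $\kappa(\alpha)$ is the framed bordism class of $K$, and $\alpha$ maps a Seifert surface of $K$ to a cycle representing $\pm h(\alpha)\iota$. This is checked on the three summands of \eqref{eq:pinch}.

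For $z\in\partial D^4$ let $g(z)$ be the rotation of $\cp^1$ given by the matrix
$\left(\begin{smallmatrix}z_1^d&-\bar z_2\\ z_2&\bar z_1^d\end{smallmatrix}\right)$.
Define two maps from $S^5=\partial(D^4\times D^2)$ to $P$ by
\[
b(z,t)=\begin{cases}\chi(z),&|t|=1,\\ g(z)[t:1-|t|],&|z|=1,\end{cases}
\qquad
q(z,t)=\begin{cases}\chi(tz_1,t^dz_2),&|t|=1,\\ a(z),&|z|=1.\end{cases}
\]
Then $P\cup_be^6$ is the usual cell structure \cite{JW} on the $S^2$-bundle $X_d$ over $S^4$ with clutching function $g$. The vertical tangent bundle has Euler class $\pm2x$, so $X_d$ is spin with $l=0$.

For both maps $K=\{0\}\times S^1$. The framing is standard for $b$, and is twisted by the loop $\mathrm{diag}(t,t^d)$ for $q$. A Seifert disc is $([0,z_0]\times S^1)\cup(\{z_0\}\times D^2)$, where $z_0=(0,1)$. The map $b$ sends the annulus to an arc and wraps $\{z_0\}\times D^2$ once around $\cp^1$. The map $q$ is constant on $\{z_0\}\times D^2$, and on the annulus it factors through $t\mapsto t^d$. Hence
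\begin{equation}\label{eq:hk}
h(b)=\pm1,\quad\kappa(b)=0,\qquad h(q)\in d\z,\quad\kappa(q)=d+1 .
\end{equation}

The following lemma is a form of the known homotopy classification, which is summarized in \cite[Theorem 1.1]{KSZ}.

\begin{lem}\label{lem:beta}
For odd $d$ we may take $\beta=b$. For even $d$, the group $\pi_5(P)$ is generated by $b$, $q$, $\theta$, and we may take
\[
\beta=mb+wq+e\theta,\qquad m\text{ odd},\quad e\in\z/2 .
\]
If $M$ is spin, then $m=1$ and $e\equiv l\pmod 2$. If $M$ is not spin, its homotopy type depends only on $d$.
\end{lem}

\begin{proof}
We have $\pi_5(P)/\langle b\rangle=\pi_5(X_d)$. For odd $d$ this vanishes by Lemma \ref{lem:groups}, so $h(\beta)=\pm1$ forces $\beta=\pm b$.

Let $d$ be even. The homotopy sequence of $S^2\to X_d\to S^4$ shows that $\ker\kappa=\langle b,\theta\rangle$. Together with \eqref{eq:hk} this gives the generators and the form of $\beta$, after a change of sign if necessary.

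For spin $M$, the stable tangent bundle over $P$ is pulled back from the class $\pm(2d+12l)\in\pi_4(BO)$. Let $BF$ classify stable spherical fibrations. Since $d$ is even, $\pi_4(BF)=\z/24$ injects into $[P,BF]$. The stable fibre homotopy type of the tangent bundle is a homotopy invariant \cite{At}, and therefore so is $l\bmod2$. If $e=0$, then $M\simeq X_d$ and $l$ is even. Manifolds with odd $l$ exist, and they must have $e=1$. Every spin manifold with the same $d$ and $e=1$ is homotopy equivalent to them, so it has odd $l$.

For non-spin $M$, the values of $h$ and $\kappa$ determine $\pm\beta$ up to adding $\theta$. By \eqref{eq:pinch}, the self-equivalence $\id+\iota\eta^2$ of $P$ sends $\beta$ to $\beta+\theta$.
\end{proof}

\subsection{The kernel of $\alpha\mapsto f_\alpha$}

For a map $f\colon M\to Z$ put $\Gamma_f=\pi_1(\Map_*(P,Z),fi)$. Composition with $\beta$ defines a homomorphism
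\[
\nabla_f\colon\Gamma_f\to\pi_1(\Omega^5Z)=\pi_6(Z).
\]
The restriction fibrations $\Map_*(M,Z)\to\Map_*(P,Z)\to\Omega^2Z$ give the following two facts \cite{BB}.
\begin{enumerate}
\item[(B1)] The maps $M\to Z$ homotopic to $f$ on $P$ are, up to homotopy, the maps $f+\alpha$. Moreover $f+\alpha\simeq f$ if and only if $\alpha\in\im\nabla_f$.
\item[(B2)] There is an exact sequence $\pi_5(Z)\xrightarrow{L}\Gamma_f\to\pi_3(Z)$, in which $L$ gives the loops that are stationary on $S^2$. The maps $P\to Z$ homotopic to $fi$ on $S^2$ are, up to homotopy, the maps $fi+\delta$ with $\delta\in\pi_4(Z)$. If $\Gamma_f\to\pi_3(Z)$ is onto, then $\delta$ is unique.
\end{enumerate}
We omit the subscript when $f=\id_M$. Formula \eqref{eq:pinch} gives
\begin{align}
(i+\delta)\circ\beta&=\pm[\iota,\delta]+w\,\delta\eta&&(\delta\in\pi_4(M)),\label{eq:obstr}\\
\nabla L(\delta)&=\pm[\iota,\delta]+w\,\delta\eta&&(\delta\in\pi_5(M)).\label{eq:L}
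\end{align}

A loop $\gamma$ of based self-maps of $P$, starting at the identity, defines
\[
D_\gamma\colon\pi_5(P)\to\pi_6(P)
\]
by sending $\alpha$ to the class of the loop $\gamma_t\circ\alpha$ in $\pi_1(\Omega^5P,\alpha)\cong\pi_6(P)$. This is additive in both $\alpha$ and $\gamma$. Regarding $\gamma$ as an element of $\Gamma$, we have $\nabla\gamma=i_*D_\gamma\beta$.

The next lemma evaluates $D_\gamma$ on equivariant maps. The weights of a circle action are used in a related way in \cite{KS}, to trivialize the twist along the boundary of a disc (see \cite[Remark 2.2]{HL}).

\begin{lem}\label{lem:circle}
Let $\gamma$ be a based circle action on $P$. Let $\alpha\colon S^5\to P$ be equivariant for a linear action on $S^5$ with weights $k_1,k_2,k_3$ and a fixed point $v$. Suppose that the orbit of a path from the base point to $\alpha(v)$ is a sphere in the class $j\iota$. Then
\[
D_\gamma\alpha=(k_1+k_2+k_3)\,\alpha\eta\pm j[\iota,\alpha].
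\]
\end{lem}

\begin{proof}
First take $\alpha(v)$ as base point. The loop $\gamma_t\circ\alpha$ is then the image under $\alpha$ of a loop in $SO(5)\subset\Omega^5S^5$. That loop has class $(k_1+k_2+k_3)\eta$, since $J\colon\pi_1SO(5)\to\pi_6(S^5)$ is an isomorphism. Moving the base point along the path changes the result by the boundary of $\pm j\iota$ in the evaluation fibration $\Omega^5P\to\Map(S^5,P)\to P$. On the component of $\alpha$, this boundary map is the Whitehead product with $\alpha$, up to sign \cite{Wh1}.
\end{proof}

\begin{prop}\label{prop:nabla}
The image of $\nabla$ is zero if $d$ is odd, or if $M$ is spin and $l$ is even. Otherwise it is generated by $6\xi$. In all cases $\Gamma\to\pi_3(M)$ is onto.
\end{prop}

\begin{proof}
Let $(s,r)\in S^1\times S^1$ act on $P$ by
\[
\chi(z_1,z_2)\mapsto\chi(sz_1,rz_2),\qquad[u_1:u_2]\mapsto[s^du_1:ru_2],
\]
with base point $[0:1]$. Let $S$ and $R$ be the loops given by the two factors.

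The loop $R$ rotates $S^2$ once, so it maps to the generator $\pm\iota\eta$ of $\pi_3(M)$. By (B2), $\Gamma$ is generated by $R$ and $\im L$. The loop $S+dR$ is stationary on $S^2$, and the definition of $q$ says that
\begin{equation}\label{eq:SR}
S+dR=\pm L(q).
\end{equation}

The map $b$ is equivariant when $(s,r)$ multiplies $(z_1,z_2,t)$ by $(s,r,s^{-d}r^{-1})$. The map $q$ is equivariant when it multiplies them by $(s,r,1)$. We apply Lemma \ref{lem:circle}.

For $R$ take $v=(1,0,0)$. Then $b(v)$ is the base point and $q(v)$ is the opposite pole. So
\begin{equation}\label{eq:R}
D_Rb=0,\qquad D_Rq=q\eta\pm[\iota,q],\qquad D_R\theta=\theta\eta .
\end{equation}
The last formula holds because $R|_{S^2}$ lifts through the Hopf map to a based rotation of $S^3$, of class $\eta\in\pi_1(\Omega^3S^3)$, and $\theta$ is the Hopf map composed with a suspension.

If $d$ is odd, then $\pi_5(M)=0$ and $\beta=b$. So $R$ generates $\Gamma$ and $\nabla=0$.

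Let $d$ be even. For $S$ take $v=(0,1,0)$. Then $b(v)$ and $q(v)$ lie in $S^2$, which $S$ rotates $d$ times. Hence
\begin{equation}\label{eq:S}
D_Sb\equiv b\eta,\qquad D_Sq\equiv q\eta,\qquad D_S\theta\equiv0\pmod{d\,[\iota,\pi_5(P)]}.
\end{equation}

Now pass to $M$, where $mb+wq=e\theta$. By Lemma \ref{lem:groups}, $\pi_5(M)/\langle\theta\rangle$ has order $2$. As $m$ is odd, $\pi_5(M)$ is generated by $q$ and $\theta$. So $\Gamma$ is generated by $R$, $S$ and $L(\theta)$, by \eqref{eq:SR}. Also $2[\iota,\pi_5(M)]=0$, because $[\iota,\theta]=0$. Formulas \eqref{eq:L}, \eqref{eq:S} and \eqref{eq:R} now give
\[
\nabla L(\theta)=w\,\theta\eta,\qquad
\nabla S=(mb+wq)\eta=e\,\theta\eta,\qquad
\nabla R=w\,\nabla L(q)+e\,\theta\eta .
\]
By \eqref{eq:L} we have $2\nabla L(q)=0$, hence $2\nabla R=0$. Then \eqref{eq:SR} gives $\nabla L(q)=\nabla S=e\,\theta\eta$. So $\im\nabla$ is generated by $w\,\theta\eta$ and $e\,\theta\eta$. Since $\theta\eta=6\xi$, Lemma \ref{lem:beta} finishes the proof.
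\end{proof}

Let $\e_0(M)\subset\e(M)$ be the subgroup acting trivially on homology. It contains every $f_\alpha$, since $xy$ generates $H^6(M)$ and so every map $S^6\to M$ has degree $0$. For dimension reasons, a map $M\to M\vee S^6$ is determined up to homotopy by its two projections. Hence $f_\alpha\circ f\simeq f+\deg(f)\alpha$ for every self-map $f$, while $f\circ f_\alpha=f+f_*\alpha$. Thus $\alpha\mapsto f_\alpha$ is a homomorphism; let $A$ be its image. Every $f\in\e(M)$ fixes $\iota\eta$ and hence $\xi$, so
\begin{equation}\label{eq:conj}
f\circ f_\xi\circ f^{-1}=f_\xi^{\deg f}.
\end{equation}

\begin{cor}\label{cor:A}
For odd $d$ we have $A=\langle f_\xi\rangle\cong\z/n$. For even $d$ we have $A=\langle f_\xi\rangle\times\langle f_\zeta\rangle\cong\z/n\times\z/2$. An element $f\in A$ satisfies $pf\simeq p$ if and only if $f\in\langle f_\xi\rangle$.
\end{cor}

\begin{proof}
For even $d$, the class $q\eta$ is killed by $2$ and has non-zero image under $p_*$. So $\zeta$ exists, and $\pi_6(M)=\langle\xi\rangle\oplus\langle\zeta\rangle$. The structure of $A$ follows from (B1), Lemma \ref{lem:groups} and Proposition \ref{prop:nabla}.

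We have $pf_\alpha=p+p_*\alpha$ and $p_*\xi=0$. So the last claim follows from (B1) once we know that $\nabla_p=0$ for even $d$. In that case $\pi_3(Y)=0$ and $\pi_5(M)\to\pi_5(Y)$ is onto, so $\Gamma\to\Gamma_p$ is onto by (B2). Hence $\im\nabla_p=p_*\im\nabla=0$.
\end{proof}

\section{The forgetful homomorphism}\label{sec:forget}

If $M$ is spin, then $N=S^2\times D^4$. Let $\vartheta\colon D^4\to SO(3)$ be a smooth map, equal to $1$ near the boundary, which generates $\pi_4SO(3)\cong\z/2$. Define a diffeomorphism $\tau$ of $M$, supported in $N$, by
\[
\tau(u,z)=(\vartheta(z)u,z).
\]
Then $\tau^2\simeq\id$. A diffeomorphism supported in $N$ preserves the orientation and fixes $H_2(M)=H_2(M\setminus N)$, so it lies in $\e_0(M)$.

\begin{prop}\label{prop:E0}
If $M$ is spin and $d$ is even, then $\e_0(M)$ is the disjoint union of $A$ and $\tau A$. Otherwise $\e_0(M)=A$.
\end{prop}

\begin{proof}
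Let $f\in\e_0(M)$. By (B2) and Proposition \ref{prop:nabla}, $fi\simeq i+\delta(f)$ for a unique $\delta(f)\in\pi_4(M)$. By (B1), $\delta(f)=\delta(f')$ if and only if $fA=f'A$.

Since $f$ is the identity on $H_4(M)$, the Hurewicz image of $\delta(f)$ vanishes. As $\pi_4(Y)$ injects into $H_4(Y)$, we get $p_*\delta(f)=0$. By Lemma \ref{lem:groups}, either $\delta(f)=0$, or $d$ is even and $\delta(f)=\iota\eta^2\ne0$.

If $M$ is not spin, then $(i+\iota\eta^2)\circ\beta=\theta\neq0$ by \eqref{eq:obstr}, so the second case cannot occur. If $M$ is spin, then $\delta(\tau)=\iota\eta^2$. Indeed the $4$-cell is a fibre $\{u\}\times D^4$, and evaluation at $u$ maps $\pi_4SO(3)$ isomorphically onto $\pi_4(S^2)$.
\end{proof}

Define $G=\langle\tau,f_\xi\rangle$ if $M$ is spin and $d$ is even, and $G=\langle f_\xi\rangle$ otherwise. In the first case $G\cong\z/2\times\z/n$, by \eqref{eq:conj}. We have shown that
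\begin{equation}\label{eq:E0}
\e_0(M)=G\quad(d\text{ odd}),\qquad\e_0(M)=G\sqcup Gf_\zeta\quad(d\text{ even}).
\end{equation}

We need two standard observations. The first is also in \cite[Lemma 2.4]{KSZ}.

\begin{lem}\label{lem:std}
\begin{enumerate}
\item $\dt_\epsilon\simeq f_\xi^{\pm1}$. For a given core, the sign depends only on the orientation of the embedding of $S^3\times D^3$.
\item Let $f$ be a diffeomorphism of $M$, and let $\phi\colon N\to N$ be an orthogonal bundle map covering a diffeomorphism of $\Sigma$. If $f$ and $\phi$ have the same effect on $H_2$ and on the orientation, then $f$ is isotopic to a diffeomorphism that equals $\phi$ on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The twist is the identity outside the open cell $(S^3\setminus\{1\})\times\operatorname{int}D^3$. On this cell it differs from the identity by the class of $(v,z)\mapsto\rho(z)v\rho(z)^{-1}v^{-1}$, which is $\pm\omega\in\pi_6(S^3\times D^3)$. Its image in $\pi_6(M)$ is $\pm\xi$.

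(2) Homotopic embeddings of $S^2$ in a $6$-manifold are isotopic. By the uniqueness of tubular neighbourhoods, we may therefore assume that $f|_N$ differs from $\phi$ by an orientation-preserving orthogonal automorphism of the normal bundle. The group of such automorphisms is connected, because $\pi_0SO(4)=\pi_2SO(4)=0$.
\end{proof}

In \cite{KSZ}, maps $X_d\to S^4$ are used to show that $f_\zeta$ contains no diffeomorphism. The map $p$ does this for all $M$.

\begin{prop}\label{prop:image}
$\im\psi\cap\e_0(M)=G$.
\end{prop}

\begin{proof}
By Whitney's theorem and $\pi_2SO(3)=0$, the class $\iota\eta$ is the core of an embedded $S^3\times D^3$. So $G\subset\im\psi$ by Lemma \ref{lem:std}(1).

Conversely, let $f$ be a diffeomorphism acting trivially on homology. By Lemma \ref{lem:std}(2) we may assume that $f|_N=\id$. Then $pf=p$ on $N$, and both maps send the complement of $N$ to the section at infinity, a copy of $\cp^\infty$. Since $H^2(M,N)=0$, we get $pf\simeq p$. For even $d$, Corollary \ref{cor:A} therefore gives $f_\zeta\notin\im\psi$. Now apply \eqref{eq:E0}.
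\end{proof}

\begin{lem}\label{lem:rho}
By changing the framing of the core, one can multiply $\dt_\rho$ by any power of $f_\xi$. If $M$ is spin and $d$ is even, then $\dt_\rho\simeq\tau$ for some embedding of $S^3\times D^3$.
\end{lem}

\begin{proof}
View $D^3$ as the unit ball of the imaginary quaternions. Take $\rho(z)=-\exp(\pi z)$, reparametrized radially near the boundary. Then $\rho(vz\bar v)=v\rho(z)\bar v$, and $\rho(z)$ commutes with $z$.

Given an embedding $\varphi$, put $\varphi'(v,z)=\varphi(v,\bar vzv)$. In the coordinates $\varphi$, the twist $\dt_\rho'$ belonging to $\varphi'$ is $(v,z)\mapsto(v\rho(z),z)$. So $\dt'_\rho=\dt_\epsilon^{-1}\dt_\rho$. The embeddings $\varphi$ and $\varphi'$ have the same core and orientation, and $f_\xi$ has finite order. Iterating, we obtain the first claim from Lemma \ref{lem:std}(1).

For the second claim it suffices to find an embedding with $\delta(\dt_\rho)\neq0$, since then $\dt_\rho\in G\setminus A=\langle f_\xi\rangle\tau$ by Proposition \ref{prop:image}. With $S^2\subset\operatorname{Im}\mathbb H$ and $D^4\subset\mathbb H$, take
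\[
\varphi(v,z)=\bigl(v\mathbf i\bar v,\ \tfrac14v(2+z_1+z_2\mathbf j+z_3\mathbf k)\bigr)\in S^2\times D^4=N,
\]
where $z_1,z_2,z_3$ are the real coordinates of $z$. Its image meets the fibre $\{\mathbf i\}\times D^4$ in the points with $v\in S^1\subset\mathbb C$. These form a tube around a round circle, and the framing $(v,v\mathbf j,v\mathbf k)$ has one full twist. The $S^2$-coordinate of $\dt_\rho$ is $\rho(z)\mathbf i\rho(z)^{-1}$ on this tube and $\mathbf i$ on the rest of the fibre. This is the Pontrjagin--Thom map $\eta\colon S^4\to S^3$ of the framed circle, followed by the Hopf map. Hence $\delta(\dt_\rho)=\iota\eta^2$.
\end{proof}

\section{Determination of $\e(M)$}\label{sec:main}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Combine Corollary \ref{cor:A}, Lemma \ref{lem:std}(1) and Proposition \ref{prop:image}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:spin} and \ref{thm:nonspin}]
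Let $d\ne0$. Since $x^2=dy$, every self-equivalence $f$ fixes $y$ and multiplies $x$ by $\deg f$. Let $\sigma$ be an orientation-reversing diffeomorphism. By Proposition \ref{prop:image},
\[
\e(M)=\e_0(M)\sqcup\e_0(M)\sigma,\qquad\im\psi=G\sqcup G\sigma .
\]
By \eqref{eq:E0}, $\psi$ is onto for odd $d$. For even $d$, its image has index $2$, with complement $\langle f_\zeta\rangle$.

Conjugation by $\sigma$ inverts $f_\xi$, by \eqref{eq:conj}. If $M$ is spin, Lemma \ref{lem:std}(2) lets us isotope $\sigma$ so that it is $(u,z)\mapsto(-u,z)$ on $N$, and then it commutes with $\tau$. So $\sigma$ acts on $G$ by $-1$ in all cases. This proves Theorem \ref{thm:nonspin} for $d\ne0$.

If $d$ is odd, then $\sigma^2\in G$ is both fixed and inverted by $\sigma$. As $G$ has odd order, $\sigma^2=1$ in $\e(M)$. This proves Theorem \ref{thm:spin} for odd $d$.

Let $M$ be spin with $d$ even. As in \cite{KSZ}, the conjugation named in the theorem comes from Olbermann \cite[Corollary 1.5]{Olb}: a closed simply connected spin $6$-manifold whose cohomology is free and concentrated in even degrees admits a smooth conjugation, provided all squares of classes in $H^2$ are divisible by $2$. A conjugation is an involution with $3$-dimensional fixed set, so it reverses the orientation. Taking it as $\sigma$ gives $\im\psi=G\rtimes\z/2$. By Lemma \ref{lem:rho} we may replace $\tau$ by $\dt_\rho$, which completes the proof of Theorem \ref{thm:spin}.

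Finally let $M$ be non-spin with $d=0$. By Lemma \ref{lem:beta} we may assume that $M$ is the sphere bundle of $\lambda\oplus\mathbb R^3$ over $\cp^1$. Let $\sigma_1$ be a reflection of $\mathbb R^3$, and let $\sigma_2$ be $\sigma_1$ composed with complex conjugation on $\lambda\to\cp^1$. These commuting involutions act on $(H_2,H_4)$ by $(1,-1)$ and $(-1,1)$, so they generate all possible actions on homology. Hence $\im\psi=G\rtimes(\z/2\times\z/2)$ with $G\cong\z/6$. By \eqref{eq:E0} this subgroup has index $2$, with complement $\langle f_\zeta\rangle$. Both involutions have degree $-1$, so they act on $G$ by $-1$, by \eqref{eq:conj}.
\end{proof}

\begin{rem}
For spin $M$ with $d=0$ and $l$ odd, \cite[Theorem 4.1(5)]{KSZ} leaves open whether $\im\psi$ has index $2$ or $4$. The index is $4$. Here $P\simeq S^2\vee S^4$ and $\pm\beta=[\iota,\iota_4]+\theta$. The map $\id\vee(-\id)$ sends $\beta$ to $-\beta$, so it extends to a self-equivalence acting by $-1$ on $H^4(M)$. No diffeomorphism does this, because $p_1(M)\neq0$. Together with $[\e_0(M):G]=2$, this gives the claim.
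\end{rem}

\end{document}
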